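\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\mU}{\mathrm{mU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\mUP}{\mathrm{mUP}}
\newcommand{\MRep}{\mathrm{MRep}}
\newcommand{\MGr}{\mathrm{MGr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
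\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{The Homology of Complex Equivariant Bordism for All Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact Lie group $G$ and an oriented $G$-spectrum $E$, we determine the $E$-algebras $E\otimes\MU_G$ and $E\otimes\mU_G$. The second is a tensor product of algebras attached to irreducible representations, each with an explicit presentation, and the first is a localization of the second. As modules, both split into products of Grassmannians of irreducible representations. We deduce that $\MU_G$ corepresents orientations, and that $\MU^G_*(\MU_G)$ is flat over $\MU^G_*$ if and only if $G$ is abelian.
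\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of the bordism spectrum $\MU$ rests on the formula $E_*(\MU)\cong E_*[b_1,b_2,\dots]$ for a complex oriented spectrum $E$. Tom Dieck \cite{D70} defined an analogue $\MU_G$ for every compact Lie group $G$, and Okonek \cite{O82} characterized its cohomology theory by Thom classes. For an \emph{abelian} group $A$, Cole \cite{C96} computed the oriented homology of projective spaces, and Cole, Greenlees and Kriz \cite{CGK02} that of Grassmannians. Groenjes \cite{G26}, correcting a statement in \cite{CGK02}, showed that $E^A_*(\MU_A)$ is a localized polynomial algebra, and that the homology of the geometric bordism spectrum $\mU_A$ is polynomial. The flat Hopf algebroid $\MU^A_*(\MU_A)$ is central to equivariant chromatic homotopy theory \cite{H22,HM25}.

These calculations all start by decomposing representations into lines. For nonabelian groups there is no splitting principle (see \cite{S23}), and the formula of \cite{G26} is false (Remark~\ref{rem:fails}). Recent work on general finite groups \cite{BHLM26} passes to abelian subquotients instead. In this article we carry out the calculation, including its multiplicative structure, for every compact Lie group.

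\subsection{Orientations of $G$-Spectra}
Representations are unitary, $|V|$ is the complex dimension of $V$, and $\eps$ is the trivial line. We fix a complete $G$-universe $\cU$ and write $\gamma$ for tautological bundles. Spectra are genuine $G$-spectra. Rings, modules and algebras are understood in the homotopy category, as in \cite{G26}.

An \emph{orientation} of a commutative $G$-ring spectrum $E$ is a sequence of classes $t_n\in E^{2n}_G(\Gr_n(\cU)^\gamma)$ whose pullbacks $t(\xi)$ to $G$-vector bundles $\xi$ satisfy:
\begin{enumerate}
\item $t(0)=1$, $t(\eps)=\Sigma^21$, and $t(\xi\times\xi')=t(\xi)\wedge t(\xi')$;
\item $t(V)$ is an $\mathrm{RO}(G)$-graded unit for every representation $V$.
\end{enumerate}
For abelian groups, every orientation in the sense of Cole extends to such a sequence \cite[Thm.~3.9]{G26}.

\subsection{Calculation of Homology}
The role of a polynomial algebra on one generator is taken by the following ring spectrum. For a representation $V$, let $Q_n(V)$ be the variety of $\bC[z]$-submodules of codimension $n$ in $V[z]=V\otimes\bC[z]$. We put
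\[
\cS(V)=\bigoplus_{n\ge0}\Sigma^\infty_+Q_n(V),\qquad \cS(V)\{m\}=\bigoplus_{n\ge0}\Sigma^{2mn}\Sigma^\infty_+Q_n(V),
\]
and call $n$ the \emph{weight}. These are commutative $G$-ring spectra (Construction~\ref{con:quot}). If $|V|=1$, then $\cS(V)\{m\}=\bS[b]$ with $b$ of degree $2m$.

Choose a decomposition $\cU=\bigoplus_{i\ge0}\lambda_i$ into irreducibles with $\lambda_0=\eps$, and put $v_i=|\lambda_0|+\dots+|\lambda_{i-1}|$. Let $\widehat G$ be the set of isomorphism classes of irreducibles. Each $\lambda\in\widehat G$ is a fixed point of $\Gr(\cU)=\coprod_n\Gr_n(\cU)$. This point gives classes $u^\pm_\lambda$ of degree $\pm2|\lambda|$ in the homology of the Thom spectra of $\pm\gamma$. We write $\vartheta_\lambda=u^-_\lambda(u^-_\eps)^{-|\lambda|}$.

\begin{theorem}\label{thm:A}
Let $G$ be a compact Lie group and $E$ an oriented $G$-spectrum. There are equivalences of commutative $E$-algebras
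\begin{align*}
E\otimes\mU_G&\simeq E\otimes\bigotimes_{i\ge1}\cS(\lambda_i)\{v_i\},\\
E\otimes\MU_G&\simeq \Big(E\otimes\bigotimes_{i\ge1}\cS(\lambda_i)\{v_i\}\Big)[\vartheta_\lambda^{-1}\mid\lambda\in\widehat G].
\end{align*}
For the periodic spectra and either choice of sign, there are equivalences of commutative $E$-algebras
\begin{align*}
E\otimes\MUP_G&\simeq\Big(E\otimes\bigotimes_{i\ge0}\cS(\lambda_i)\{v_i\pm1\}\Big)[(u^\pm_\lambda)^{-1}\mid\lambda\in\widehat G],\\
E\otimes\mUP_G&\simeq\Big(E\otimes\bigotimes_{i\ge0}\cS(\lambda_i)\{v_i-1\}\Big)[(u^-_\eps)^{-1}].
\end{align*}
\end{theorem}

Here $B\simeq A[S^{-1}]$ means that there is an algebra map $A\to B$ inducing $\pi^H_*(A)[S^{-1}]\cong\pi^H_*(B)$ for all closed $H\le G$. For abelian $G$ every tensor factor is $\bS[b_i]$, and we recover \cite[Thms.~1.1 and 1.2]{G26}.

The second result describes the tensor factors by generators and relations, and gives them a basis. For a partition $\bk=(k_1\ge\dots\ge k_r>0)$ with $k_1\le|V|$, let $\Fl_\bk(V)$ be the manifold of chains $V\supseteq S_1\supseteq\dots\supseteq S_r$ with $|S_j|=k_j$, and put $c_\bk=\sum_{j<r}k_{j+1}(|V|-k_j)$. The empty partition is allowed.

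\begin{theorem}\label{thm:B}
Let $E$ be an oriented $G$-spectrum, $V$ a representation and $m\in\bZ$.
\begin{enumerate}
\item Ring maps $\cS(V)\{m\}\to E$ correspond bijectively to families of classes $f_k\in E^{-2mk}_G(\Gr_k(V)_+)$, for $0\le k\le|V|$, such that $f_0=1$ and
\begin{equation}\label{eq:rel}
f_{i+j}(S\oplus S')=f_i(S)\,f_j(S')
\end{equation}
in the cohomology of the manifold of orthogonal pairs $(S,S')\in\Gr_i(V)\times\Gr_j(V)$.
\item There is an equivalence of $E$-modules $E\otimes\cS(V)\simeq\bigoplus_\bk\Sigma^{2c_\bk}E\otimes\Fl_\bk(V)_+$, with the summand for $\bk$ in weight $\sum k_j$.
\end{enumerate}
\end{theorem}

Part (i) applies to every commutative $E$-algebra, so it is a presentation of $E\otimes\cS(V)$.

\subsection{Additive Statements}
The localization in Theorem~\ref{thm:A} can also be written as an explicit direct sum. Let $(\mu_i)_{i\in\bZ}$ be irreducible representations with $\bigoplus_{i<0}\mu_i\cong\cU$. Call integers $0\le k_i\le|\mu_i|$ \emph{admissible} if the sums $\sum_{i\ge0}k_i$ and $\sum_{i<0}(|\mu_i|-k_i)$ are finite and equal. Put $w(\bk)=\sum_{i<j}(|\mu_i|-k_i)k_j$.

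\begin{theorem}\label{thm:C}
If $\bigoplus_{i\ge0}\mu_i\cong\cU$, there is an isomorphism of $E^G_*$-modules
\[
E^G_*(\MU_G)\cong\bigoplus_{\bk\text{ admissible}}E^G_{*-2w(\bk)}\Big(\big(\textstyle\prod_i\Gr_{k_i}(\mu_i)\big)_+\Big),
\]
induced by a splitting of the $E$-module $E\otimes\MU_G$. If instead $\mu_i=\eps$ for all $i\ge0$, the same formula holds for $\mU_G$.
\end{theorem}

All but finitely many factors in each product are points. We do not evaluate the homology of these products further. Already for a point it is $E^G_*$, which for $E=\MU_G$ is unknown in general.

\subsection{Universality and Flatness}
The next statement is \cite[Thm.~1.2]{CGK02} and \cite[Thm.~1.5]{G26} for abelian groups. Its version for natural transformations of cohomology theories is Okonek's \cite{O82}. What we add is the vanishing of the $\lim^1$-terms for all $G$.

\begin{theorem}\label{thm:D}
For every commutative $G$-ring spectrum $E$, pushing forward the tautological orientation is a bijection from homotopy classes of ring maps $\MU_G\to E$ to orientations of $E$.
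\end{theorem}

The last result shows that no localized polynomial algebra over the coefficients can describe the answer for a nonabelian group.

\begin{theorem}\label{thm:E}
The $\MU^G_*$-module $\MU^G_*(\MU_G)$ is flat if and only if $G$ is abelian.
\end{theorem}

\subsection*{Outline of Document}
Section~\ref{sec:or} sets up the category in which we calculate. Section~\ref{sec:gr} splits Grassmann bundles, and Section~\ref{sec:S} proves Theorem~\ref{thm:B}. The main step is Section~\ref{sec:mult}, where we make a splitting multiplicative by resolving singularities compatibly with products. Section~\ref{sec:bordism} proves Theorems~\ref{thm:A} and \ref{thm:C}, and Section~\ref{sec:univ} proves Theorems~\ref{thm:D} and \ref{thm:E}.

\section{Equivariant Orientations}\label{sec:or}

Until the end of Section~\ref{sec:bordism}, we fix an oriented $G$-spectrum $E$.

\subsection{Free Modules}
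Let $\cC$ be the category whose objects are $G$-spectra and whose morphisms $X\to Y$ are homotopy classes of maps $X\to E\otimes Y$, or equivalently of $E$-module maps $E\otimes X\to E\otimes Y$. It is additive and symmetric monoidal, has direct sums, and satisfies $\cC(X,\bS)=E^0_G(X)$. A morphism is invertible exactly if $E\otimes X\to E\otimes Y$ is an equivalence. An isomorphism of commutative monoids in $\cC$ gives an equivalence of commutative $E$-algebras.

We write $[X]=\Sigma^\infty_+X$ for a $G$-space $X$, and $\sh n$ for $\Sigma^{2n}$. For a weight-graded object $A=\bigoplus A_n$ we put $A\{m\}=\bigoplus A_n\sh{mn}$. If $A^{i}$ are weight-graded commutative monoids with $A^i_0=\bS$, then $\bigotimes_iA^i$ denotes the sum of the objects $\bigotimes_iA^i_{n_i}$ over all finitely supported sequences $(n_i)$.

\begin{lemma}\label{lem:tower}
Let $X$ be the homotopy colimit of a sequence of $G$-spectra $X_m$. Suppose that there are isomorphisms $X_{m-1}\oplus C_m\cong X_m$ in $\cC$ extending the transition maps, where $X_{-1}=0$. Then $X\cong\bigoplus C_m$ in $\cC$. In particular, $X$ is the colimit of the $X_m$ in $\cC$, and $X\otimes X$ is the colimit of the $X_m\otimes X_m$.
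\end{lemma}
\begin{proof}
The evident morphism $\bigoplus C_m\to X$ is an isomorphism on $E^H_*$ for all $H$, because homology commutes with sequential homotopy colimits. The rest is formal.
\end{proof}

\subsection{Thom Isomorphisms and Gysin Maps}
For a complex $G$-vector bundle $\xi$ over a $G$-CW complex $X$, the Thom diagonal and $t(\xi)$ give a natural and multiplicative morphism $X^\xi\to[X]\sh{\rk\xi}$ in $\cC$. It is an isomorphism. Indeed, this can be checked on orbits, and every representation of a subgroup is a summand of a restricted $G$-representation. Since the $t(V)$ are units, the same holds for virtual bundles $\xi-V$.

All $G$-manifolds below embed in representations. They are closed, or else open in smooth quasi-projective varieties with linearized action. Let $p\colon Z\to M$ be a proper smooth $G$-map with a complex structure on its stable normal bundle, of relative complex dimension $r$. The Pontryagin--Thom collapse followed by the Thom isomorphism is the \emph{Gysin map}
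\[
p^!\colon[M]\sh r\to[Z].
\]
We use its standard properties, see \cite[\S1]{Q71} and, for equivariant collapse maps, \cite{LMS86}:
\begin{enumerate}
\item $\id^!=\id$, $(pq)^!=q^!p^!$ and $(p\times p')^!=p^!\otimes p'^!$.
\item (Base change.) If $g\colon M'\to M$ is transverse to $p$, with pullbacks $g'$ and $p'$, then $p^!g=g'p'^!$. In particular, $p^!g=0$ if the images are disjoint.
\item If $p$ is an embedding, then $p^!$ is, up to isomorphism, the map to the cofiber of $[M\setminus Z]\to[M]$. Changing the complex structure on the normal bundle only changes this isomorphism.
\end{enumerate}

\subsection{Geometric Fixed Points}
For a closed subgroup $H\le G$, put $R=\Phi^HE$. This is a complex orientable ring spectrum, as one sees by restricting $t_1$ to the lines in $\cU^G$. The assignment $\phi_H(X)=R_*(\Phi^HX)$ is an additive functor on $\cC$ with $\phi_H[X]=R_*(X^H_+)$. It preserves tensor products of objects on which it takes free values. A morphism of $\cC$ is invertible if and only if every $\phi_H$ sends it to an isomorphism.

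We will often compare ranks. A surjective or split injective map between free $R_*$-modules of the same finite rank, with bases in even degrees, is bijective. This is because its matrix has entries in the commutative ring $R_{\mathrm{even}}$.

\section{Grassmannians}\label{sec:gr}

\subsection{Splitting Grassmann Bundles}
The following is an equivariant topological form of the motivic decomposition of relative cellular spaces \cite{K00,NZ06}. Let $\zeta$ and $\eta$ be Hermitian $G$-vector bundles over a closed $G$-manifold $B$. For $0\le l\le k$, put
\[
C_l=\Gr_l(\zeta)\times_B\Gr_{k-l}(\eta),\qquad Y_l=\{(T,A,S)\mid (T,A)\in C_l,\ T\subseteq S\subseteq\zeta\oplus A,\ |S|=k\}.
\]
The projection $p_l\colon Y_l\to C_l$ is a Grassmann bundle with fibers of dimension $r_l=(k-l)(\rk\zeta-l)$. Let $q_l\colon Y_l\to\Gr_k(\zeta\oplus\eta)$ be the other projection.

\begin{proposition}\label{prop:split}
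The morphisms $q_lp_l^!$ form an isomorphism
\[
\bigoplus_l\,[C_l]\sh{r_l}\xrightarrow{\ \cong\ }[\Gr_k(\zeta\oplus\eta)].
\]
Under it, the Gysin map of $C_0=\Gr_k(\eta)\subseteq\Gr_k(\zeta\oplus\eta)$ is the projection to the summand $l=0$. If $l=k$ or $l=\rk\zeta$, then $q_lp_l^!$ is the map $(T,A)\mapsto T\oplus A$.
\end{proposition}
\begin{proof}
The sets $O_l=\{S\mid|S\cap\eta|\le k-l\}$ form a descending filtration by open subsets, and $q_l$ lands in $O_l$. The difference $W_l=O_l\setminus O_{l+1}$ is a closed submanifold of $O_l$; write $w$ for its inclusion. Via $S\mapsto(\mathrm{pr}_\zeta S,S\cap\eta)$ it is a vector bundle over $C_l$, with zero section $(T,A)\mapsto T\oplus A$.

A point of $Y_l$ maps to $W_l$ only if $S=T\oplus A$. So $q_l^{-1}(W_l)$ is the image of a section $j$ of $p_l$. At $T\oplus A$, both the normal space of $W_l$ and the tangent space of the fiber of $p_l$ are $\Hom(A,\zeta/T)$, and $q_l$ identifies them. Thus $q_l$ is transverse to $W_l$. By base change and $j^!p_l^!=\id$, the composite $w^!q_lp_l^!$ is induced by the zero section $C_l\to W_l$, so it is an isomorphism.

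Descending induction and the five lemma for the cofiber sequences of $[O_{l+1}]\to[O_l]$ now show that the summands with index at least $l$ map isomorphically to $[O_l]$. The case $l=0$ gives the first claim. It also gives the second, as $W_0=C_0$. In the situation of the last claim, $p_l$ is a diffeomorphism.
\end{proof}

\subsection{Straightening}
Fix a representation $V$. For a finite sequence $\bk=(k_1,\dots,k_r)$ of integers between $0$ and $|V|$, put $X_\bk=\prod_j\Gr_{k_j}(V)$. For $j<r$ and $l\ge1$, consider the closed manifold
\[
\Theta_{j,l}=\{(S_1,\dots,S_r,T)\mid S_\bullet\in X_\bk,\ T\subseteq S_j^\perp\cap S_{j+1},\ |T|=l\}.
\]
It maps to $X_\bk$ by forgetting $T$. Replacing $(S_j,S_{j+1})$ by $(S_j\oplus T,S_{j+1}\cap T^\perp)$ gives a second map, to $X_{\bk'}$, where $\bk'=(\dots,k_j+l,k_{j+1}-l,\dots)$. If $\bk$ is a partition, then $\Fl_\bk(V)\subseteq X_\bk$ has codimension $c_\bk$.

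\begin{lemma}\label{lem:straight}
Let $\bk$ be a partition.
\begin{enumerate}
\item The Gysin map $[X_\bk]\to[\Fl_\bk(V)]\sh{c_\bk}$ has a section $\sigma_\bk$ in $\cC$.
\item Let $h$ be an additive contravariant functor from $\cC$ to abelian groups. If $\delta\in h[X_\bk]$ vanishes on every $\Theta_{j,l}$ and $\sigma_\bk^*\delta=0$, then $\delta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta\subseteq B\times V$ be a subbundle over a closed $G$-manifold. Inside the product of $B$ with some Grassmannians of $V$, consider the submanifold of chains $\eta\supseteq S\supseteq S'\supseteq\cdots$. We claim that its Gysin map is a split epimorphism. Impose the containments one at a time, from left to right. Each step is an inclusion $\Gr_k(\eta')\subseteq\Gr_k(\eta'^\perp\oplus\eta')$ over the manifold recording the remaining data, so Proposition~\ref{prop:split} proves the claim. Part (i) is the case where $B$ is a point and $\eta=V$.

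For (ii), let $i_j\colon F_j\to X_\bk$ be the submanifold where $S_j\supseteq\dots\supseteq S_r$. We show by descending induction that $\delta=(i_j^!)^*\delta_j$ for some $\delta_j$. This is trivial for $j=r$. Assume it for $j+1$.

The subspaces $S_{j+2},\dots,S_r$ are unconstrained in $\Theta_{j,l}$. Hence $\Theta_{j,l}\to X_\bk$ is transverse to $F_{j+1}$. By the claim, applied with $\eta=S_{j+1}$, the preimage $\Theta'_{j,l}\subseteq\Theta_{j,l}$ of $F_{j+1}$ has a split epimorphic Gysin map. Base change now shows that $\delta_{j+1}$ vanishes on $\Theta'_{j,l}$.

Next, $S_j$ is unconstrained in $F_{j+1}$. Passing to $S_j^\perp$ identifies $F_{j+1}$ with the bundle $\Gr_{|V|-k_j}(\zeta\oplus\eta)$, where $\zeta=S_{j+1}$ and $\eta=S_{j+1}^\perp$, over the manifold recording the other subspaces. In the notation of Proposition~\ref{prop:split} we have $C_0=F_j$, and $q_l$ factors through $\Theta'_{j,l}$ for $l\ge1$. So $\delta_{j+1}$ vanishes on all summands with $l\geq1$, and therefore factors through the Gysin map of $F_j\subseteq F_{j+1}$. This completes the induction.

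Finally $F_1=\Fl_\bk(V)$, so $\delta_1=\sigma_\bk^*\delta=0$.
\end{proof}

Call a family of elements $\delta_\bk\in h[X_\bk]$, indexed by all sequences, \emph{coherent} if it is compatible with permuting entries and deleting zero entries, and if $\delta_\bk$ and $\delta_{\bk'}$ agree on every $\Theta_{j,l}$.

\begin{corollary}\label{cor:coherent}
A coherent family with $\sigma_\bk^*\delta_\bk=0$ for all partitions $\bk$ is zero.
\end{corollary}
\begin{proof}
Fix $\sum k_i$ and use descending induction on $\sum k_i^2$. We may assume that $\bk$ is a partition. Passing from $\bk$ to $\bk'$ increases the sum of squares by $2l(k_j-k_{j+1}+l)>0$. So $\delta_\bk$ vanishes on every $\Theta_{j,l}$, and Lemma~\ref{lem:straight} applies.
\end{proof}

\section{The Algebras $\cS(V)$}\label{sec:S}

\subsection{Quot Schemes of the Line}
The spaces $Q_n(V)$ serve as smooth substitutes for the Schubert varieties in $\Omega U(V)$ studied by Mitchell \cite{M86}.

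\begin{construction}\label{con:quot}
A point $\Lambda\in Q_n(V)$ is the same as an isomorphism class of $n$-dimensional vector spaces $\xi=V[z]/\Lambda$ with an endomorphism $z$ and a linear map $V\to\xi$ whose image generates $\xi$ under $z$. Thus $Q_n(V)$ is the quotient of an open subset of $\End(\bC^n)\times\Hom(V,\bC^n)$ by a free action of $\GL_n(\bC)$. For $V\ne0$ it is smooth and irreducible of dimension $n|V|$.

Let $\cP_n\cong\bC^n$ be the space of monic polynomials of degree $n$. The characteristic polynomial of $z$ defines a map $\chi\colon Q_n(V)\to\cP_n$. By the Cayley--Hamilton theorem, $Q_n(V)$ is closed in a Grassmann bundle of $V[z]/(\chi)$ over $\cP_n$. So $\chi$ is projective.

For an open disc $D\subset\bC$, let $Q_n(V;D)$ be the open subset where all roots of $\chi$ lie in $D$. Rescaling $z$ shows that its inclusion is a $G$-equivalence. For disjoint discs, the direct sum of quotients is an open embedding
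\[
Q_i(V;D)\times Q_j(V;D')\to Q_{i+j}(V).
\]
Together with affine changes of $z$, these maps give an action of the little $2$-discs operad on the part supported in the unit disc. Hence $Q(V)=\coprod_nQ_n(V)$ is a commutative monoid in the homotopy category of $G$-spaces, and $\cS(V)=[Q(V)]$ is a commutative $G$-ring spectrum.

The inclusion $Q(V)\to Q(V\oplus W)$ is a monoid map. So is the map $Q(V)\to\Gr(\cU)$ classifying $\xi$, where the product on $\Gr(\cU)$ classifies direct sums.
\end{construction}

Define $\iota_k\colon\Gr_k(V)\to Q_k(V)$ by sending $S$ to the quotient $S$, with $z=0$ and with the orthogonal projection $V\to S$. For orthogonal $S$ and $S'$, the product $\iota(S)\iota(S')$ is the quotient $S\oplus S'$, with $z$ acting by two distinct scalars. Shrinking these scalars to zero shows that the $\iota_k$ satisfy \eqref{eq:rel}.

For an irreducible representation $\nu$ of a closed subgroup $H$, put $V_\nu=\Hom_H(\nu,V)$. For the trivial group, the next lemma is in substance Bott's calculation of the homology of $\Omega U(m)$, see \cite{B58,M86}.

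\begin{lemma}\label{lem:fixed}
The inclusions $\bC P(V_\nu)\subseteq\Gr_{|\nu|}(V)^H$ and the maps $\iota_k$ induce an isomorphism
\[
\Sym_{R_*}\Big(\bigoplus_{\nu\in\widehat H}R_*(\bC P(V_\nu)_+)\Big)\cong\phi_H\cS(V).
\]
So $\phi_H\cS(V)$ is polynomial on even generators, $|V_\nu|$ of them of weight $|\nu|$ for each $\nu$. Moreover, $\operatorname{colim}_{V\le\cU}\phi_H\cS(V)\to\phi_H[\Gr(\cU)]$ is an isomorphism.
\end{lemma}
\begin{proof}
Isotypic decomposition gives $Q(V)^H=\prod_\nu Q(V_\nu)$, and identifies $\Gr(\cU)^H$ with the weak product of the $\Gr(\cU_\nu)$. Both identifications respect products. It therefore suffices to treat the trivial group and $V=\bC^m$.

Hermite normal form paves $Q_n(\bC^m)$ by affine spaces, indexed by the degrees $(n_1,\dots,n_m)$ of the diagonal entries, with $\sum n_j=n$. By Poincar\'e duality, the integral homology is free, even, and of rank $\binom{n+m-1}{n}$. As $R$ is complex orientable, the same holds for $R$-homology. The composite
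\[
\Sym^nR_*(\bC P^{m-1}_+)\to R_*(Q_n(\bC^m)_+)\to R_*(BU(n)_+)=\Sym^nR_*(\bC P^\infty_+)
\]
is split injective. Comparing ranks, the first map is bijective. The second becomes bijective as $m\to\infty$.
\end{proof}

\subsection{Generators and Relations}
Let $f_k\colon[\Gr_k(V)]\to A$ be morphisms to a commutative monoid in $\cC$ that satisfy $f_0=1$ and \eqref{eq:rel}. Their products $f_\bk\in\cC([X_\bk],A)$ form a coherent family, since on $\Theta_{j,l}$ we have
\[
f(S_j)f(S_{j+1})=f(S_j)f(T)f(S_{j+1}\cap T^\perp)=f(S_j\oplus T)f(S_{j+1}\cap T^\perp).
\]
In particular, the maps $\iota_\bk\colon[X_\bk]\to\cS(V)$ form a coherent family.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (ii), we show that the morphisms $\iota_\bk\sigma_\bk$ form an isomorphism
\begin{equation}\label{eq:basis}
\bigoplus_\bk\,[\Fl_\bk(V)]\sh{c_\bk}\to\cS(V).
\end{equation}
Apply $\phi_H$ and let $N$ be the cokernel. The composites $\phi_H[X_\bk]\to\phi_H\cS(V)\to N$ form a coherent family for the functor $h=\Hom_{R_*}(\phi_H(-),N)$. They vanish by Corollary~\ref{cor:coherent}. The images of the $\iota_\bk$ span $\phi_H\cS(V)$ by Lemma~\ref{lem:fixed}, so $N=0$.

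A point of $\coprod_\bk\Fl_\bk(V)^H$ is a choice, for each $\nu$, of a weakly descending chain of subspaces of $V_\nu$ that is eventually zero. So this space is a union of products of flag manifolds. Fix bases of the $V_\nu$. The Schubert cells then correspond to chains of coordinate subspaces. Such a chain is determined by recording how many of its terms contain each basis vector, that is, by a monomial in the basis vectors. Hence in each weight both sides of \eqref{eq:basis} have free even $\phi_H$ of the same finite rank. This proves (ii).

For (i) we take $m=0$; other values only shift each weight by an even amount. A ring map $f\colon\cS(V)\to E$ gives the family $f\iota_k$. This family determines $f$, because $\bigoplus\iota_\bk$ is a split epimorphism in $\cC$ by (ii).

Conversely, given $(f_k)$, use \eqref{eq:basis} to define $f\in\cC(\cS(V),\bS)$ by $f\iota_\bk\sigma_\bk=f_\bk\sigma_\bk$. The family $f\iota_\bk-f_\bk$ is coherent, so it vanishes by Corollary~\ref{cor:coherent}. Thus $f$ extends the $f_k$, is unital, and is multiplicative after composition with each $\iota_\bk\otimes\iota_{\mathbf l}$. These maps together form a split epimorphism onto $\cS(V)\otimes\cS(V)$, so $f$ is a ring map.
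\end{proof}

\begin{example}
Let $|\lambda|=2$. Then $E\otimes\cS(\lambda)$ is generated by a class $f_1$ on $\bC P(\lambda)$ and a constant $f_2$, subject to $f_1(L)f_1(L^\perp)=f_2$. Its weight $n$ part consists of $\lceil n/2\rceil$ shifted copies of $E\otimes\bC P(\lambda)_+$, together with one copy of $E$ if $n$ is even.
\end{example}

\section{The Multiplicative Splitting}\label{sec:mult}

We now show that $\cS(V\oplus W)$ is a tensor product of algebras in $\cC$. As in Proposition~\ref{prop:split}, the splitting comes from compactifying the fibers of a vector bundle. For it to be a ring map, the compactifications must be compatible with products.

\subsection{Factorizable Resolutions}
Let $\cP_{i,j}\subseteq\cP_i\times\cP_j$ be the open set of coprime pairs. Multiplication $\cP_{i,j}\to\cP_{i+j}$ is \'etale. Adapting a notion of Beilinson and Drinfeld \cite{BD04}, we make the following definition.

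\begin{definition}
A \emph{factorization variety} is a sequence of varieties $X_n\to\cP_n$, with $X_0$ a point, together with associative, commutative and unital isomorphisms
\[
(X_i\times X_j)|_{\cP_{i,j}}\cong X_{i+j}\times_{\cP_{i+j}}\cP_{i,j}
\]
over $\cP_{i,j}$. Maps and group actions are required to lie over the $\cP_n$ and to respect these isomorphisms.
\end{definition}

By the Chinese remainder theorem, $Q(V)$ is a factorization variety with an action of $\GL(V)$.

We use functorial resolution of singularities in the following form \cite[Thm.~3.36]{Ko07}. A complex variety is resolved by a finite sequence of blow-ups whose centers lie over the singular locus and are invariant under any given algebraic group action.

\begin{lemma}\label{lem:resolve}
Let $X$ be a factorization variety with an action of a linear algebraic group $\Gamma$, with all $X_n$ integral. Then there is a $\Gamma$-map of factorization varieties $Z\to X$ such that each $Z_n$ is smooth and is the blow-up of $X_n$ along an invariant ideal that is trivial on the smooth locus $X_n^{\mathrm{sm}}$.
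\end{lemma}
\begin{proof}
We first recall how to merge two blow-ups. Let $b\colon Y'\to Y$ be the blow-up of a variety along an invariant ideal $I$. Let $J\subseteq\cO_{Y'}$ be an invariant ideal that is trivial over an open set $O\subseteq Y$. For large $N$, the sheaf $J'=b_*(J\cdot I^N\cO_{Y'})$ is an invariant ideal contained in $I^N$. It equals $I^N$ on $O$ and generates $J\cdot I^N\cO_{Y'}$. So the blow-up of $Y'$ along $J$ is the blow-up of $Y$ along $IJ'$, and this ideal restricts to $I^{N+1}$ on $O$.

We construct by induction on $n$ invariant ideals $I_k\subseteq\cO_{X_k}$ for $k\le n$, trivial on $X_k^{\mathrm{sm}}$ and with smooth blow-ups, such that
\begin{equation}\label{eq:ideal}
I_{i+j}\text{ pulls back to }I_i\boxtimes I_j\text{ on }(X_i\times X_j)|_{\cP_{i,j}}\qquad(i+j\le n).
\end{equation}
At each stage the earlier ideals will be replaced by a common power, which does not change their blow-ups. We start with $I_0=\cO$.

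Assume that $I_0,\dots,I_{n-1}$ are given. Let $X_n^\circ$ be the open subset over the polynomials with at least two distinct roots. The varieties $(X_i\times X_j)|_{\cP_{i,j}}$ with $i+j=n$ and $i,j>0$ form an \'etale cover of $X_n^\circ$. Two coprime factorizations of a polynomial have a unique common refinement into four pairwise coprime factors. So the fiber product of two members of the cover is a disjoint union of open subsets of products $X_a\times X_b\times X_c\times X_d$. On each of them, both ideals of the form $I_i\boxtimes I_j$ pull back to $I_a\boxtimes I_b\boxtimes I_c\boxtimes I_d$, by \eqref{eq:ideal}.

Hence these ideals descend to an invariant ideal $I^\circ$ on $X_n^\circ$, which is trivial on the smooth locus. Its blow-up is smooth, since blowing up commutes with flat base change and the blow-up along $I_i\boxtimes I_j$ is the product of the blow-ups.

Extend $I^\circ$ by the unit ideal to $O=X_n^\circ\cup X_n^{\mathrm{sm}}$, and then to $X_n$ by taking the scheme-theoretic closure of its vanishing locus. The blow-up along this invariant ideal is smooth over $O$. Resolve it functorially, and merge the blow-ups as in the first paragraph. We obtain an invariant ideal $I_n$ with smooth blow-up whose restriction to $O$ is $(I^\circ)^M$ for some $M\ge1$. Replacing $I_k$ by $I_k^M$ for all $k<n$ gives \eqref{eq:ideal} and completes the induction.

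Let $Z_n$ be the blow-up along $I_n$. By \eqref{eq:ideal}, the factorization isomorphisms lift to the $Z_n$. The lifts are associative, commutative and equivariant because they are so on dense open subsets.
\end{proof}

\subsection{The Tensor Product Decomposition}
Let $p\colon Z\to X$ be a proper $G$-map of smooth factorization varieties, and write $X_i(D)$ for the part of $X_i$ with roots in a disc $D$. For disjoint discs, the open embedding $X_i(D)\times X_j(D')\to X_{i+j}$ pulls back along $p$ to the corresponding embedding for $Z$. The same holds for $X_i(D)\subseteq X_i$. By base change and compatibility with products,
\begin{equation}\label{eq:fact}
\text{the Gysin maps }p^!\text{ commute with both kinds of embeddings.}
\end{equation}

\begin{proposition}\label{prop:tensor}
For nonzero representations $V$ and $W$, there is a weight-preserving monoid map $s\colon\cS(W)\{|V|\}\to\cS(V\oplus W)$ in $\cC$ whose product with the inclusion of $\cS(V)$ is an isomorphism
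\[
\cS(V)\otimes\cS(W)\{|V|\}\xrightarrow{\ \cong\ }\cS(V\oplus W).
\]
\end{proposition}
\begin{proof}
The inclusion $i\colon Q_n(W)\to Q_n(V\oplus W)$ is closed of codimension $n|V|$. By \eqref{eq:fact}, its Gysin maps form a monoid map
\[
\pi\colon\cS(V\oplus W)\to\cS(W)\{|V|\}.
\]
It vanishes on the positive weight part of $\cS(V)$, since $Q_n(V)$ and $Q_n(W)$ are disjoint for $n>0$. We construct a multiplicative section of $\pi$.

Let $U_n\subseteq Q_n(V\oplus W)$ be the dense open set where $W$ already generates the quotient. It contains the image of $i$, and $\Lambda\mapsto\Lambda\cap W[z]$ is a retraction $r\colon U_n\to Q_n(W)$ over $\cP_n$. Let
\[
X_n\subseteq Q_n(W)\times_{\cP_n}Q_n(V\oplus W)
\]
be the closure of the graph of $r$. It is integral of dimension $n(|V|+|W|)$. It is proper over $Q_n(W)$ because $\chi$ is proper. Since the graph is closed in $Q_n(W)\times U_n$, the second projection is an isomorphism over $U_n$.

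The open sets $U_n$ and the maps $r$ respect factorization. Closures commute with products and with \'etale base change. So $X$ is a factorization variety with an action of $\GL(V)\times\GL(W)$. Lemma~\ref{lem:resolve} gives a smooth factorization variety $Z$ with equivariant maps
\[
Q_n(W)\xleftarrow{\ p\ }Z_n\xrightarrow{\ q\ }Q_n(V\oplus W),
\]
where $p$ is proper of relative dimension $n|V|$ and $q$ is an isomorphism over $U_n$. Put $s=qp^!$.

The product of $Q(W)$ is defined by the two kinds of embeddings in \eqref{eq:fact}, the inclusions $Q_i(W;D)\subseteq Q_i(W)$ being equivalences. Both $p^!$ and $q$ commute with these embeddings, so $s$ is a monoid map. The map $q$ is transverse to $i$, and the pullback of $i$ is a section $j$ of $p$. Hence $\pi s=j^!p^!=\id$.

It remains to check the isomorphism on $\phi_H$. Write $A$, $B$ and $C$ for the values of $\phi_H$ on $\cS(V)$, $\cS(V\oplus W)$ and $\cS(W)\{|V|\}$, and $A_+$ for the positive weight part of $A$. By Lemma~\ref{lem:fixed}, both $B/A_+B$ and $C$ are polynomial on $|W_\nu|$ even generators of weight $|\nu|$ for each $\nu$. The surjection $B/A_+B\to C$ induced by $\pi$ is therefore bijective. It follows that $B=s(C)+A_+B$. By induction on the weight, $A\otimes_{R_*}C\to B$ is surjective. Comparing ranks in each weight, it is bijective.
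\end{proof}

\begin{theorem}\label{thm:grass}
There is a weight-preserving isomorphism of commutative monoids in $\cC$
\[
\bigotimes_{i\ge0}\cS(\lambda_i)\{v_i\}\cong[\Gr(\cU)].
\]
On the factor $\cS(\lambda_0)=\bS[b]$, it sends $b$ to the point $\eps$.
\end{theorem}
\begin{proof}
Put $V_m=\lambda_0\oplus\dots\oplus\lambda_{m-1}$. Proposition~\ref{prop:tensor} gives compatible isomorphisms $\bigotimes_{i<m}\cS(\lambda_i)\{v_i\}\cong\cS(V_m)$. Their composites with $\cS(V_m)\to[\Gr(\cU)]$ define a monoid map out of the infinite tensor product. By the last part of Lemma~\ref{lem:fixed}, every $\phi_H$ sends it to an isomorphism.
\end{proof}

\section{Bordism Spectra}\label{sec:bordism}

\subsection{The Thom Spectra}
We use the ring spectra of \cite[\S4]{G26}, which are defined there for all compact Lie groups. For finite-dimensional $V,W\le\cU$, consider the Thom spectrum
\[
T(V,W)=\Gr(V\oplus W)^{\gamma-V}.
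\]
Enlarging $W$ gives the evident inclusion, and enlarging $V$ by $\lambda$ gives the map $S\mapsto\lambda\oplus S$. By cofinality, $\MUP_G$ is the homotopy colimit over all $V$ and $W$. Restricting to $W\le\cU^G$, to $W=0$, or to $V=0$ gives $\mUP_G$, $\MGr_G$ and $\MRep_G$, respectively. The summands where $|S|=|V|$ give $\MU_G\subseteq\MUP_G$ and $\mU_G\subseteq\mUP_G$. All products are induced by direct sum.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The Thom isomorphism identifies the summand of $T(V,W)$ where $|S|=|V|$ with $[\Gr_{|V|}(V\oplus W)]$ in $\cC$, compatibly with the transition maps. Exhaust the two universes by adding one irreducible at a time: first $\mu_{-1}$ on the left, then $\mu_0$ on the right, then $\mu_{-2}$, and so on.

Let $N$ be the sum constructed so far. When $\mu$ is added on the left, apply Proposition~\ref{prop:split} with $(\zeta,\eta)=(\mu,N)$. The transition map is then the inclusion of the summand with $l=|\mu|$. When $\mu$ is added on the right, take $(\zeta,\eta)=(N,\mu)$. The transition map is then the inclusion of the summand with $l=k$.

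Inductively we obtain compatible decompositions into the objects $[\prod_i\Gr_{k_i}(\mu_i)]$, and the shifts $r_l$ add up to $w(\bk)$. Lemma~\ref{lem:tower} finishes the proof.
\end{proof}

The same argument shows that Lemma~\ref{lem:tower} applies to each of the six Thom spectra above, and to the filtration of $\Gr_n(\cU)^{\pm\gamma}$ by finite Grassmannians.

\subsection{The Ring Structure}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $T(0,W)=\Gr(W)^\gamma$, and passing to orthogonal complements gives $T(V,0)\cong\Gr(V)^{-\gamma}$. The Thom isomorphisms on these finite stages are compatible and multiplicative. By Lemma~\ref{lem:tower} they assemble to isomorphisms of monoids in $\cC$
\[
\MRep_G\cong[\Gr(\cU)]\{1\},\qquad\MGr_G\cong[\Gr(\cU)]\{-1\}.
\]
Theorem~\ref{thm:grass} identifies these with $\bigotimes_{i\ge0}\cS(\lambda_i)\{v_i\pm1\}$.

Now take the colimit of the $T(V,W)$ in one variable first, as in \cite[Props.~5.1 and 6.1]{G26}. This presents $\MUP_G$ as a telescope of copies of $\MRep_G$, or of $\MGr_G$, shifted by representation spheres. The transition maps multiply by the maps $\bS^\lambda\to\MRep_G$, respectively $\bS^{-\lambda}\to\MGr_G$, given by the fiber over the point $\lambda\in\Gr(\cU)$. Each irreducible occurs infinitely often. Likewise $\mUP_G$ is the telescope of $\MGr_G$ in which only $\eps$ occurs.

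After the Thom isomorphism, the transition maps are multiplication by $u^\pm_\lambda$. This proves the statements on $\MUP_G$ and $\mUP_G$.

Put $A=\bigotimes_{i\ge1}\cS(\lambda_i)\{v_i\}$, with weight decomposition $A=\bigoplus A_n$. We have shown that
\[
E^H_*(\mUP_G)\cong E^H_*(A\{-1\})[(u^-_\eps)^{\pm1}]
\]
for all $H$. The homology of $\mU_G$ is the part of weight zero, and $u^-_\eps$ has weight one. Multiplying the inclusion of $A_n\sh{-n}$ by $(u_\eps^-)^{-n}$ therefore defines an isomorphism of monoids $A\to\mU_G$ in $\cC$. Finally, inverting the $u^-_\lambda$ in $E^H_*(\mUP_G)$ is the same as inverting the classes $\vartheta_\lambda$. These have weight zero, so taking weight zero parts gives the statement on $\MU_G$.
\end{proof}

\begin{remark}\label{rem:fails}
Suppose that $G$ is nonabelian and $\Phi^GE\not\simeq0$. By Lemma~\ref{lem:fixed}, the ring $\phi_G(\MUP_G)$ is graded by the group of virtual representations. The class $u^+_\lambda$ is a unit in degree $\lambda$, while classes coming from $\bC P(\cU)$ lie in degrees of characters. Hence, for $|\lambda|>1$, the class $u^+_\lambda$ does not lie in the image of the localized symmetric algebra of \cite[Thm.~1.1]{G26}.
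\end{remark}

\section{Universality and Flatness}\label{sec:univ}

\subsection{The Universality of $\MU_G$}
Let $j_V\colon\Gr_{|V|}(V\oplus V)^{\gamma-V}\to\MU_G$ be the canonical map. The tautological Thom class of a bundle $\xi$ of rank $n$ over a compact base is the pullback of $j_V$ along a bundle map $\xi\oplus(V-\eps^n)\to\gamma$, for large $V$. In particular, $j_V$ is the tautological Thom class of $\gamma-V$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $E$ has no orientation, both sets are empty. Otherwise fix an orientation $t$. By Section~\ref{sec:bordism} and Lemma~\ref{lem:tower}, classes in the $E$-cohomology of $\MU_G$, of $\MU_G\otimes\MU_G$ and of $\Gr_n(\cU)^\gamma$ are the same as compatible classes on the finite stages.

A ring map $f$ inducing $t$ must satisfy $fj_V=t(\gamma)t(V)^{-1}$, so it is unique. Conversely, these classes are compatible and so define a map $f\colon\MU_G\to E$. It is unital. It is multiplicative on the finite stages because $t$ is, and hence it is a ring map. For a bundle $\xi$ of rank $n$ over a finite Grassmannian, $f$ sends the tautological Thom class to the $2n$-fold suspension of $t(\xi)t(V-\eps^n)t(V)^{-1}$, which is $t(\xi)$. So $f$ induces $t$.
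\end{proof}

\subsection{The Failure of Flatness}
If $G$ is abelian, all Grassmannians in Theorem~\ref{thm:C} are points, and $\MU^G_*(\MU_G)$ is free. From now on $G$ is nonabelian, and $\cC$ is formed with $E=\MU_G$.

The group $G$ contains a finite nonabelian subgroup. Indeed, if its identity component is not a torus, it contains $SU(2)$ or $SO(3)$. Otherwise $G$ is the closure of an increasing union of finite subgroups. Let $K$ be a minimal finite nonabelian subgroup. It is solvable \cite{MM03}, so it has an abelian normal subgroup $N$ of prime index $p$.

Choose $\lambda\in\widehat G$ whose restriction to $K$ is not a sum of lines, and let $\Fl$ be its manifold of complete flags.

\begin{lemma}\label{lem:element}
There is a class $e\in\MU^*_G$ that maps to zero in $\MU^*_G(\Fl_+)$ and whose restriction to $K$ is the Euler class of a representation $\mathfrak n$ with $\mathfrak n^K=0$.
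\end{lemma}
\begin{proof}
Write $\lambda|_K=\nu_1\oplus\dots\oplus\nu_a$ with all $\nu_j$ irreducible, so that $a<|\lambda|$. Let $x_0\in\End(\lambda)^K$ act on $\nu_j$ by the scalar $j$. Consider the closed subvariety of $\End(\lambda)$ where the minimal polynomial has degree at most $a$.

Local $K$-equivariant coordinates at $x_0$ are given by conjugating block diagonal matrices by exponentials of off-diagonal ones. In these coordinates the subvariety is the locus where all blocks are scalar. So it is smooth at $x_0$, with normal space $\mathfrak n=\bigoplus_j\mathfrak{sl}(\nu_j)$. Schur's lemma gives $\mathfrak n^K=0$.

Let $Y$ be the functorial resolution of the irreducible component through $x_0$. It comes with a proper $\GL(\lambda)$-map $\rho\colon Y\to\End(\lambda)$. Define
\[
e=(\rho^!)^*(1)\in\MU^*_G(\End(\lambda)_+)=\MU^*_G.
\]
Over a neighborhood of $x_0$, the map $\rho$ is an embedding. So pulling back to the $K$-fixed point $x_0$ gives the Euler class of $\mathfrak n$.

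A flag determines an ordered orthogonal decomposition of $\lambda$ into lines. Letting $j$ act on the $j$-th line gives a $G$-map $\Fl\to\End(\lambda)$. It misses the image of $\rho$ because $a<|\lambda|$. Hence $e$ vanishes on $\Fl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $L=\MU^*_G$ and $M=\MU^*_G(\Fl_+)$. By Poincar\'e duality and Lemma~\ref{lem:straight}(i), a shift of $M$ is a summand of the homology of $\prod_{0<k<|\lambda|}\Gr_k(\lambda)$. This product occurs in Theorem~\ref{thm:C} if we take the first $\mu_i$ with $i\ge0$ to be $\lambda$ and the last $\mu_i$ with $i<0$ to be $\eps$. So it suffices to show that $M$ is not flat over $L$.

Let $P=H\mathbb F_p[u^{\pm1}]$ be $2$-periodic mod $p$ cohomology, with $u$ of cohomological degree $2$. The theory
\[
F^*_K(X)=P^*\big((\Phi^NX)_{h(K/N)}\big)
\]
is represented by a commutative $K$-ring spectrum $F$. (Subquotients are used in a similar way in \cite{BHLM26}.) It has an orientation, in which $t(\xi)$ is the Borel Thom class of $\xi^N$ multiplied by $u^{\rk\xi-\rk\xi^N}$. Restriction to $K$ and Theorem~\ref{thm:D} give a natural ring homomorphism $\psi\colon\MU^*_G(-)\to F^*_K(-)$ that preserves Euler classes.

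The representation $\mathfrak n^N$ of $K/N\cong C_p$ has no nonzero fixed vectors. So $\psi(e)$ is a unit times a power of the first Chern class of a faithful character of $C_p$. In particular, $\psi(e)$ is not a zero divisor in $F^*_K=P^*(BC_p)$.

Suppose that $M$ is flat. Tensor the exact sequence $\operatorname{Ann}(e)\to L\xrightarrow{e}L$ with $M$. Since $eM=0$, we get $M=\operatorname{Ann}(e)M$. Write $1=\sum a_im_i$ with $m_i\in M$ and $a_i\in L$ satisfying $a_ie=0$. Then $\psi(a_i)=0$ for all $i$, and therefore $1=0$ in $F^*_K(\Fl_+)$. But $N$ is abelian, so $\Fl^N$ is nonempty and $F^*_K(\Fl_+)\ne0$. This is a contradiction.
\end{proof}

\end{document}
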